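\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ah}{a_{\mathsf h}}
\newcommand{\Gh}{G_{\mathsf h}}
\newcommand{\cG}{\mathcal G_{\mathsf h}}
\newcommand{\sG}{\mathsf G}
\newcommand{\Q}{\mathsf Q^{(\xi)}}
\newcommand{\K}{\mathscr K_\xi}
\newcommand{\LL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Correlation structure of the corrector]{A short proof of the correlation structure\\ of the corrector in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

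\begin{document}

\begin{abstract}
For independent conductances on $\Z^d$, $d\ge3$, Mourrat and Otto identified the two-point function of the corrector up to an error $O(|x|^{1-d}\log^2|x|)$. Their argument, like its later simplification, rests on the annealed Green function estimates of Marahrens and Otto. We give a short proof that does without these estimates and quotes no result from quantitative homogenization. It also removes the logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a stationary, ergodic and uniformly elliptic field of conductances on $\Z^d$. On large scales, solutions of
\[
\nabla^*A\nabla u=f
\]
are close to solutions of an equation with a constant matrix $A_{\mathsf h}$. The first correction to this approximation is carried by the corrector $\phi_\xi$, which makes $x\mapsto\xi\cdot x+\phi_\xi(x)$ harmonic for $\nabla^*A\nabla$. For independent conductances and $d\ge3$, Mourrat and Otto \cite[Theorem 2.1]{MO} proved that the covariance $\la\phi_\xi(0)\phi_\xi(x)\ra$ differs from
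\begin{equation}\label{eK}
\K(x)=\int_{\R^d}\nabla\cG(y)\cdot\Q\,\nabla\cG(y-x)\,dy
\end{equation}
by $O(|x|^{1-d}\log^2|x|)$. Here $\cG$ is the Green function of $-\nabla\cdot A_{\mathsf h}\nabla$ and $\Q$ is an explicit matrix. The purpose of this paper is to give a simpler proof.

The Helffer--Sj\"ostrand formula writes the covariance in terms of two gradients of the random Green function $G$. Replacing each by its two-scale expansion leads to \eqref{eK}, and the difficulty lies in the remainder. In \cite{MO,GM}, remainders of this kind are estimated site by site, using the theorem of Marahrens and Otto \cite{MaO} that $\nabla G$ and $\nabla\nabla G$ decay at the optimal rate in every $L^p(\Omega)$.

We keep the remainder in operator form instead. It is a finite sum of terms
\begin{equation}\label{eshape}
\la(E\,\nabla G)(x,0)\ra,
\end{equation}
where $E$ is a product of shifts, stationary multipliers and operators of the form $\nabla G\nabla^*$. Our main observation, Proposition~\ref{pkernel}, is that \emph{every} such term is $O(|x|^{1-d})$, for a reason that has nothing to do with independence. Give all the Green operators the same mass and differentiate many times with respect to it. A high power of a resolvent must then appear somewhere in the product. Stationarity lets us cut the product at that place, and the two halves only require energy-type estimates. We therefore need no pointwise bound on derivatives of the random Green function, no second derivative with respect to the environment, and no estimate of multiple convolution sums.

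\subsection*{Related works}
The relevant literature falls under three headings.

The first concerns the theorem itself. Gu and Mourrat \cite{GM} strengthened and simplified the two-scale expansion of \cite{MO} by means of the flux corrector of \cite{GNO}. Inserting their expansion into the covariance formula gives the shortest earlier proof that we know of. It takes both \cite{GO} and \cite{MaO} as inputs. The algebra in our Section~\ref{stwo} is theirs. The scaling limit of the corrector was obtained in \cite{MN,AKM}, and a general theory of fluctuations was developed in \cite{DGO}. These limit theorems concern spatial averages rather than the covariance at two given sites.

The second concerns averaged Green functions. Conlon and Naddaf \cite{CN} and Delmotte and Deuschel \cite{DD} discovered that stationarity alone gives pointwise bounds on them; see also \cite{CGO,CD}. Proposition~\ref{pkernel} belongs to this line of work. In particular, cutting a kernel in two and translating the intermediate point to the origin is the device applied to the heat kernel in \cite{DD}. What we add is a version for products that involve several environments and unbounded multipliers, and the remark that this version suffices for the theorem of \cite{MO}.

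The third concerns perturbative regularity. Our weighted estimate combines the argument of Meyers \cite{Me} with the conjugation of Combes and Thomas \cite{CT}. Using Meyers' estimate to make room for H\"older's inequality is a familiar step in homogenization; see for instance \cite{GO,GQ}. The moment bounds on the corrector are due to Gloria and Otto \cite{GO}. The weighted estimate reduces their argument to a few lines, which we include.

\subsection*{Organization of the paper}
Section~\ref{sset} states the theorem and the classical inequalities that we quote. Sections~\ref{sHS}, \ref{sest} and~\ref{stwo} give short proofs of known facts: the covariance formula, the bounds on correctors and the two-scale identity. The new step is the estimate of \eqref{eshape} in Section~\ref{skernel}, from which the theorem follows in Section~\ref{sproof}. The Appendix deals with constant coefficients.

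\section{Precise setting and results}\label{sset}

Let $d\ge3$. We label the edge between $y$ and $y+\e_i$ by $(y,i)$, so that a function $F$ on the set $\B$ of edges is a vector field $(F_i(y))$. We set
\[
\tau_if=f(\cdot+\e_i),\qquad \nabla_i=\tau_i-1,\qquad \nabla_i^*=\tau_i^{-1}-1,\qquad \nabla^*F=\sum_i\nabla_i^*F_i,
\]
and $|y|_*=2+|y|$. The indicator function of the site $x$ is $\one_x$.

Let $\zeta=(\zeta_e)_{e\in\B}$ be independent standard Gaussian variables. Expectation is denoted by $\la\cdot\ra$, and the norm of $L^p(\Omega)$ by $\|\cdot\|_p$. Fix $\lambda\in(0,1)$ and a $C^1$ function $a:\R\to[\lambda,1]$ with bounded derivative. The operator $A$ multiplies $F(e)$ by $a(\zeta_e)$, and we write $A_i(y)=a(\zeta_{(y,i)})$. The upper bound $1$ is only a normalization, since multiplying $a$ by a constant changes neither $\phi_\xi$ nor $\K$.

A random field is \emph{stationary} if translating the environment translates the field. We call it \emph{admissible} if, in addition, all its moments are finite. For $\xi\in\R^d$, the corrector $\phi_\xi$ is the centered, square-integrable, stationary solution of
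\begin{equation}\label{ecorr}
\nabla^*A(\xi+\nabla\phi_\xi)=0
\end{equation}
(see Proposition~\ref{pcorr}). We put
\[
\psi_\xi=\xi+\nabla\phi_\xi,\qquad b_\xi(e)=a'(\zeta_e)\,\psi_\xi(e).
\]
When $\xi=\e_j$ we write $\phi_j,\psi_j,b_j$, and $\psi_{ij}$ denotes the $i$th component of $\psi_j$. The homogenized matrix has entries $\la A_i\psi_{ij}\ra$. By the symmetries of the lattice it equals $\ah\mathrm{Id}$, with $\ah\in[\lambda,1]$.

Let $\partial_e$ be the weak derivative in $\zeta_e$, let $\partial_e^*=-\partial_e+\zeta_e$, and let $\LL=\sum_e\partial_e^*\partial_e$. We write $|\partial f|^2=\sum_e(\partial_ef)^2$, and $\mathcal D$ for the Sobolev space of those $f$ for which $f$ and $|\partial f|$ belong to $L^2(\Omega)$.

\begin{thm}[Structure of correlations]\label{tmain}
Let $\mathcal E_0=\{(0,i):1\le i\le d\}$, let
\begin{equation}\label{eQ}
\Q_{jk}=\sum_{e\in\mathcal E_0}\big\la(b_\xi\psi_j)(e)\,(\LL+1)^{-1}\big[(b_\xi\psi_k)(e)\big]\big\ra,
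\end{equation}
and define $\K$ by \eqref{eK}. There is $C=C(d,a,\xi)<\infty$ such that
\[
\big|\la\phi_\xi(0)\phi_\xi(x)\ra-\K(x)\big|\le\frac{C}{|x|^{d-1}}\qquad(x\in\Z^d\setminus\{0\}).
\]
\end{thm}

\begin{rem}
The matrix \eqref{eQ} is that of \cite{MO}. Theorem~\ref{tmain} contains \cite[Theorem 2.1]{MO}, where $a$ is also assumed to have a bounded second derivative and the bound has an extra factor $\log^2|x|_*$.
\end{rem}

Apart from textbook facts on Hermite polynomials, Fourier transforms and interpolation, we quote four classical inequalities.

\begin{itemize}
\item \emph{Gaussian Poincar\'e inequality} \cite[Theorem 2.2]{Pi}. For $2\le p<\infty$ and centered $f\in\mathcal D$,
\begin{equation}\label{epoinc}
\|f\|_p\le C_p\big\||\partial f|\big\|_p .
\end{equation}
\item \emph{Hardy's inequality} (see \cite{RS}). For $v\in\ell^2(\Z^d)$, we have $\|v/|\cdot|_*\|_{\ell^2}\le C(d)\|\nabla v\|_{\ell^2}$.
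\item \emph{Mikhlin's theorem} (\cite[Chapter IV]{St}, transferred to $\Z^d$ as in \cite[Section 2]{MSW}). Suppose that a smooth periodic symbol $\rho$ satisfies $|\omega|^{|\alpha|}|\partial^\alpha\rho(\omega)|\le1$ on $[-\pi,\pi]^d$ for $|\alpha|\le d+1$. Then the associated Fourier multiplier has norm at most $C(d)$ on $\ell^4(\Z^d)$.
\item \emph{The heat kernel upper bound} (\cite[Theorem 3.25]{CKS}, with the Nash inequality on $\Z^d$). There is $C_0=C_0(d,\lambda)$ such that, for any conductances in $[\lambda,1]$, the kernel $p_t$ of $e^{-t\nabla^*A\nabla}$ satisfies
\begin{equation}\label{eheat}
p_t(x,y)\le C_0\,t^{-d/2}\exp\big(-\alpha|x-y|+C_0\alpha^2t\big)\qquad(t>0,\ 0\le\alpha\le1).
\end{equation}
\end{itemize}
The sign $\lesssim$ hides constants that never depend on the mass $\mu$ or on the lattice points involved.

\section{Helffer--Sj\"ostrand representation}\label{sHS}

We use the covariance formula of \cite{HS,NS} in its well-known Mehler form. Let $\eta$ be a copy of $\zeta$ and let $U$ be uniform on $[0,1]$, with $\zeta,\eta,U$ independent. Then
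\[
\tilde\zeta=U\zeta+\sqrt{1-U^2}\,\eta
\]
has the same law as $\zeta$. A tilde over any function of $\zeta$ means that it is evaluated at $\tilde\zeta$. From now on, translations act on $\zeta$ and $\eta$ simultaneously and leave $U$ fixed.

\begin{prop}[Covariance formula]\label{pHS}
If $f,g$ are square-integrable functions of $\zeta$, then $\la f\tilde g\ra=\la f\,(\LL+1)^{-1}g\ra$. If they are centered and belong to $\mathcal D$, then
\[
\la fg\ra=\sum_{e\in\B}\big\la\partial_ef\ \widetilde{\partial_eg}\big\ra .
\]
\end{prop}

\begin{proof}
Let $(h_\alpha)$ be the orthonormal Hermite basis, indexed by finitely supported $\alpha:\B\to\{0,1,\dots\}$. We have $\LL h_\alpha=|\alpha|h_\alpha$, and Mehler's formula gives
\[
\la h_\alpha\tilde h_\beta\ra=\delta_{\alpha\beta}\la U^{|\alpha|}\ra=\frac{\delta_{\alpha\beta}}{|\alpha|+1}.
\]
This proves the first identity. Since $\partial_eh_\alpha=\sqrt{\alpha_e}\,h_{\alpha-\one_e}$, the sum in the second identity equals $\sum_{\alpha\ne0}\la fh_\alpha\ra\la gh_\alpha\ra\sum_e\alpha_e/|\alpha|=\la fg\ra$.
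\end{proof}

\section{Estimates on the Green function and the corrector}\label{sest}

For $\mu\in(0,1]$, let $G_\mu=(\mu+\nabla^*A\nabla)^{-1}=\int_0^\infty e^{-\mu t}p_t\,dt$. Then $\mu G_\mu$ is a symmetric Markov kernel. As $\mu\downarrow0$, the kernel $G_\mu(x,y)$ increases to the Green function $G(x,y)$, which is bounded by a constant because of \eqref{eheat} and $p_t\le1$. We write $\Gh$ for the Green function of the constant conductances $\ah$, and $\Gh(y)=\Gh(y,0)$.

It is convenient to treat the mass as one more derivative. With
\[
Du=(\sqrt\mu\,u,\nabla_1u,\dots,\nabla_du),\qquad\mathbf A=\mathrm{diag}(1,A_1,\dots,A_d),
\]
we have $\mu+\nabla^*A\nabla=D^*\mathbf AD$. The $\ell^p$ norm of a vector-valued function is taken over sites and components.

\begin{prop}[Weighted Meyers estimate]\label{pmey}
There are $\eps\in(0,1/4]$ and $C<\infty$, depending only on $d$ and $\lambda$, such that $C_0\eps^2\le1/2$ and the following holds. For any conductances in $[\lambda,1]$, any $\mu\in(0,1]$ and any $\beta\in[0,\eps]$,
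\[
\|w\,DG_\mu D^*f\|_{\ell^p}\le C\|wf\|_{\ell^p}
\]
in each of the two cases
\[
\textup{(a)}\ \ w(y)=e^{\beta\sqrt\mu|y|},\ \ 2\le p\le2+\eps;\qquad\qquad\textup{(b)}\ \ w(y)=|y|_*^\beta,\ \ p=2.
\]
\end{prop}

\begin{proof}
The constants in this proof do not depend on $\eps$. The operator $\Pi=D(D^*D)^{-1}D^*$ is an orthogonal projection in $\ell^2$. Its symbol is $zz^*/|z|^2$, where $z=(\sqrt\mu,e^{i\omega_1}-1,\dots,e^{i\omega_d}-1)$. Since $|z|\gtrsim|\omega|$ on $[-\pi,\pi]^d$, Mikhlin's theorem bounds $\Pi$ on $\ell^4$ uniformly in $\mu$. By the Riesz--Thorin theorem and duality, its norm on $\ell^p$ and on the dual space $\ell^{p'}$ is at most $1+C\eps$.

We replace $w$ by $\min(w,N)$, and let $N\to\infty$ at the end. We have $w^{\pm1}Dw^{\mp1}=D+\Gamma_\pm$, where
\[
(\Gamma_\pm v)_0=0,\qquad(\Gamma_\pm v)_i=\big((w/\tau_iw)^{\pm1}-1\big)\,\tau_iv\quad(1\le i\le d).
\]
The factor in front of $\tau_iv$ is $O(\eps\sqrt\mu)$ in case (a) and $O(\eps/|y|_*)$ in case (b). Using Hardy's inequality in the latter case, we get $\|\Gamma_\pm v\|_{\ell^s}\le C\eps\|Dv\|_{\ell^s}$ for $s\in\{p,p'\}$. Hence $J_\pm=\Gamma_\pm(D^*D)^{-1}D^*$ has norm at most $C\eps$ on $\ell^p$ and on $\ell^{p'}$, and
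\[
w^{\pm1}Dw^{\mp1}=(1+J_\pm)D .
\]

Let $f\in\ell^p$, $u=G_\mu D^*f$ and $v=wu\in\ell^p$, so that $wDu=(1+J_+)Dv$. Multiplying the equation $D^*\mathbf ADu=D^*f$ by $w$ gives
\[
D^*\mathbf B\,Dv=D^*(1+J_-^*)\,wf,\qquad\mathbf B=(1+J_-^*)\,\mathbf A\,(1+J_+).
\]
Since $\Pi Dv=Dv$, it follows that
\[
Dv=\Pi(1-\mathbf B)Dv+\Pi(1+J_-^*)\,wf .
\]
The norm of $\Pi(1-\mathbf B)$ on $\ell^p$ is at most $(1+C\eps)(1-\lambda+C\eps)$, which is less than $1-\lambda/2$ for small $\eps$. Thus $\|wDu\|_{\ell^p}\lesssim\|Dv\|_{\ell^p}\lesssim\|wf\|_{\ell^p}$.
\end{proof}

We fix this $\eps$. Let $H_\beta$ be the space with norm $\||\cdot|_*^\beta f\|_{\ell^2}$. By case (b), the operators $T_\mu=\nabla G_\mu\nabla^*$ are uniformly bounded on $H_\beta$ for $0\le\beta\le\eps$. Their kernels converge as $\mu\downarrow0$. Therefore $T=\nabla G\nabla^*$ is bounded on these spaces as well, and $T_\mu F\to TF$ pointwise for every $F\in\ell^2$.

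Next, $\nabla\Gh\one_x\in H_\eps$, by \eqref{eA1} and because $2\eps<d-2$. Since $\one_x=\ah\nabla^*\nabla\Gh\one_x$,
\begin{equation}\label{egrad}
\nabla G_\mu\one_x=\ah T_\mu\nabla\Gh\one_x,\qquad\nabla G\one_x=\ah T\,\nabla\Gh\one_x .
\end{equation}
For fixed $x$, these fields are thus bounded in $H_\eps$, uniformly in $\mu$ and in the environment.

The role of the power weight is to absorb stationary fields. If $B$ is stationary and $[B]_\beta=\sup_y|y|_*^{-\beta}|B(y)|$, then bounding the supremum of the $p$th powers by their sum gives
\begin{equation}\label{esup}
\big\|[B]_\beta\big\|_p\lesssim\|B(0)\|_p\qquad(\beta>0,\ p>d/\beta).
\end{equation}

\begin{prop}[The corrector \cite{GO}]\label{pcorr}
Equation \eqref{ecorr} has a unique centered, square-integrable, stationary solution $\phi_\xi$. It is admissible, $\phi_\xi(x)\in\mathcal D$, and
\begin{equation}\label{eder}
\partial_e\phi_\xi(x)=-b_\xi(e)\,(\nabla G\one_x)(e).
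\end{equation}
\end{prop}

\begin{proof}
The field $\varphi=\varphi_\mu=-G_\mu\nabla^*A\xi$ is bounded and stationary. It solves $\mu\varphi+\nabla^*A(\xi+\nabla\varphi)=0$, so it is centered. Differentiating this equation gives
\begin{equation}\label{edermu}
\partial_e\varphi(x)=-a'(\zeta_e)(\xi+\nabla\varphi)(e)\,(\nabla G_\mu\one_x)(e).
\end{equation}
Hence $|\partial\varphi(0)|\lesssim[\xi+\nabla\varphi]_\eps\|\nabla G_\mu\one_0\|_{H_\eps}$. Let $p>d/\eps$ be an even integer. By \eqref{epoinc}, \eqref{egrad} and \eqref{esup},
\[
\la\varphi^p\ra\lesssim1+\la|\nabla\varphi|^p\ra .
\]
We now test the equation with $\varphi^{p-1}$. We have $\nabla_i(\varphi^{p-1})=c_i\nabla_i\varphi$, where $c_i$ is bounded above and below by constant multiples of $\varphi^{p-2}+\tau_i\varphi^{p-2}$. By stationarity, $\sum_i\la A_ic_i\nabla_i\varphi\,(\xi_i+\nabla_i\varphi)\ra=-\mu\la\varphi^p\ra\le0$. Using the Cauchy--Schwarz inequality for the second step below, we get
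\[
\la|\nabla\varphi|^p\ra\lesssim\sum_i\la c_i(\nabla_i\varphi)^2\ra\lesssim\sum_i\la c_i\ra\lesssim\la\varphi^p\ra^{1-2/p}.
\]
The last two displays bound $\la\varphi_\mu^p\ra$ uniformly in $\mu$.

Any weak limit point of $\varphi_\mu$ in $L^2(\Omega)$ as $\mu\downarrow0$ is therefore a centered admissible solution of \eqref{ecorr}. If $\delta$ is the difference of two centered, square-integrable, stationary solutions, then $\la\nabla\delta\cdot A\nabla\delta\ra=0$, and $\delta=0$ by ergodicity. So $\varphi_\mu$ converges weakly to the unique solution $\phi_\xi$. In \eqref{edermu}, the factor $(\nabla G_\mu\one_x)(e)$ converges boundedly. Weak derivatives pass to weak limits, and we obtain \eqref{eder}. Finally, $|\partial\phi_\xi(x)|\le[b_\xi]_\eps\|\nabla G\one_x\|_{H_\eps}$ is square-integrable.
\end{proof}

\begin{prop}[The flux corrector \cite{GNO,GM}]\label{pflux}
There are admissible fields $\sigma_{ikj}=-\sigma_{kij}$, depending only on $\zeta$, such that
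\[
A_i\psi_{ij}=\ah\delta_{ij}+\sum_k\nabla_k^*\sigma_{ikj}.
\]
\end{prop}

\begin{proof}
Fix $j$ and let $q=A\psi_j-\ah\e_j$. This field is centered and $\nabla^*q=0$. For a deterministic, finitely supported $F:\B\to\R$, formula \eqref{eder} gives
\[
\partial_e\sum_{e'}F(e')q(e')=b_j(e)\,(F-TAF)(e).
\]
The $\ell^2(\B)$ norm of the right-hand side is at most $C[b_j]_\eps\|F\|_{H_\eps}$. By \eqref{epoinc} and \eqref{esup}, the convolution $f\mapsto(f*q_i)(x)$ thus extends to a continuous map from $H_\eps$ to $L^p(\Omega)$, for every $p<\infty$. By density, $f*q_i$ is stationary and
\[
\nabla_k^*(f*q_i)=(\nabla_k^*f)*q_i,\qquad\sum_k\nabla_k^*(f*q_k)=0 .
\]
It suffices to take $\sigma_{ikj}=\ah\big((\nabla_k\Gh)*q_i-(\nabla_i\Gh)*q_k\big)$.
\end{proof}

\section{Two-scale expansion of the Green function}\label{stwo}

We only need the algebraic form of the remainder. Let $\sG$ stand for any of $G$, $\tilde G$, $\Gh$. A \emph{letter} is one of the following operators on scalar functions:
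\[
\text{a shift }\tau_i^{\pm1},\qquad\text{multiplication by an admissible field},\qquad\nabla_i\sG\nabla_j^* .
\]
A \emph{word} is a finite product of letters, and $\mathcal A$ is the set of finite sums of words.

For $0<\beta\le\eps$, each letter maps $H_\beta$ to $H_{\beta/2}$, with a norm that has finite moments of all orders. For multipliers this follows from \eqref{esup}. So $\mathcal A$ acts almost surely on $\bigcup_{\beta>0}H_\beta$. The adjoint of a letter for the $\ell^2$ product is again a letter.

\begin{prop}[Two-scale identity]\label{ptwo}
There are $E_1,\dots,E_d\in\mathcal A$, made of letters that depend only on $\zeta$, such that for every $x\in\Z^d$,
\[
\nabla_iG\one_x=\sum_j\psi_{ij}\nabla_j\Gh\one_x+E_i\one_x .
\]
\end{prop}

\begin{proof}
Let $u=\Gh\one_x$, $u_j=\nabla_ju$ and $v=u+\sum_j\phi_ju_j$. The discrete Leibniz rule gives
\begin{equation}\label{ev}
\nabla_iv=\sum_j\psi_{ij}u_j+r_i,\qquad r_i=\sum_j(\tau_i\phi_j)\nabla_iu_j=-\sum_j\tau_i(\phi_j\nabla_i^*u_j).
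\end{equation}
We multiply by $A_i$, and use Proposition~\ref{pflux} together with $(\nabla_k^*\sigma)u_j=\nabla_k^*(\sigma u_j)-(\tau_k^{-1}\sigma)\nabla_k^*u_j$. The result is
\begin{equation}\label{eflux}
A\nabla v=\ah\nabla u+S+h,
\end{equation}
where
\[
S_i=\sum_{j,k}\nabla_k^*(\sigma_{ikj}u_j),\qquad h_i=A_ir_i-\sum_{j,k}(\tau_k^{-1}\sigma_{ikj})\nabla_k^*u_j .
\]
Almost surely, all the terms of \eqref{eflux} lie in $\ell^2$, and $v$ tends to $0$ at infinity.

Apply $T_\mu$ to \eqref{eflux}. Skew-symmetry gives $\nabla^*S=0$, so $T_\mu S=0$. On the left we get $\nabla(v-\mu G_\mu v)$. Here $\mu G_\mu v\to0$ pointwise as $\mu\downarrow0$, because $\mu G_\mu(y,\cdot)$ is a probability measure whose atoms are $O(\mu)$. In the limit, by \eqref{egrad}, $\nabla v=\nabla G\one_x+Th$. Comparing with \eqref{ev}, we obtain
\[
\nabla_iG\one_x-\sum_j\psi_{ij}u_j=r_i-(Th)_i .
\]
Since $\nabla_k^*u_j=(\nabla_j\Gh\nabla_k^*)\one_x$, the right-hand side is a fixed element of $\mathcal A$ applied to $\one_x$.
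\end{proof}

\section{Decay of averaged kernels}\label{skernel}

The proof of the next proposition uses only ellipticity and the joint stationarity of the conductances and multipliers.

\begin{prop}[Averaged kernels]\label{pkernel}
Let $E\in\mathcal A$, $\sG\in\{G,\tilde G,\Gh\}$ and $1\le j\le d$. There is $C<\infty$ such that
\[
\big|\la(E\nabla_j\sG\one_y)(x)\ra\big|\le\frac{C}{|x-y|^{d-1}}\qquad(x\ne y).
\]
\end{prop}

\begin{proof}
We may assume that $E$ is a word. Let $K_\mu$ be obtained from $E\nabla_j\sG$ by giving the mass $\mu\in(0,1]$ to each of its Green operators. The multipliers are left unchanged.

\smallskip\noindent
\emph{Step 1. Reduction to positive mass.} Consider the following property of a family $(f_\mu)$ of random functions: almost surely it converges pointwise as $\mu\downarrow0$, and $\sup_\mu\|f_\mu\|_{H_\beta}$ has all moments for some $\beta\in(0,\eps]$. Such a family has uniformly small tails, so it converges in $\ell^2$ to its limit $f$. The family $\nabla_j\sG_\mu\one_y$ has this property by \eqref{egrad}. Shifts and admissible multipliers preserve it. So do the operators $\nabla_i\sG_\mu\nabla_k^*$, the new limit being $\nabla_i\sG\nabla_k^*f$, as one sees by writing $f_\mu=f+(f_\mu-f)$. By dominated convergence,
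\[
\la(E\nabla_j\sG\one_y)(x)\ra=\lim_{\mu\downarrow0}\la K_\mu(x,y)\ra .
\]
By stationarity, it is thus enough to show that $\kappa(\mu)=\la K_\mu(x,0)\ra$ is $O(|x|^{1-d})$, uniformly in $\mu$.

Proposition~\ref{pmey}(a) gives $\sG_\mu(y,z)\lesssim\mu^{-1}e^{-\eps\sqrt\mu|y-z|}$. Hence all the sums that define the kernels below converge absolutely in $L^1(\Omega)$, locally uniformly in $\mu>0$. We may rearrange them and differentiate them in $\mu$.

\smallskip\noindent
\emph{Step 2. Operator bounds.} Call \emph{$\mu$-word} a finite product of shifts, admissible multipliers and entries of $D\sG_\mu D^*$. These entries are
\[
\nabla_i\sG_\mu\nabla_k^*,\qquad\sqrt\mu\,\nabla_i\sG_\mu,\qquad\sqrt\mu\,\sG_\mu\nabla_k^*,\qquad\mu\sG_\mu .
\]
The adjoint of a $\mu$-word is a $\mu$-word. For a random function $f$ on $\Z^d$, let
\[
N_p(f)=\Big(\sum_ym(y)\,\big\la|f(y)/m(y)|^p\big\ra\Big)^{1/p},\qquad\text{where}\quad m(y)=\mu^{d/2}e^{-\eps\sqrt\mu|y|}.
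\]
We claim that every $\mu$-word $W$ satisfies
\begin{equation}\label{eword}
N_2(Wf)\lesssim N_{2+\eps}(f).
\end{equation}
Let $2\le p<q\le2+\eps$. Shifts are bounded for $N_p$. So are the entries of $D\sG_\mu D^*$, by Proposition~\ref{pmey}(a) with $\beta=\eps(1-1/p)$, because $N_p(f)^p=\la\|m^{1/p-1}f\|_{\ell^p}^p\ra$. If $B$ is admissible and $1/s=1/p-1/q$, then H\"older's inequality and stationarity give
\[
N_p(Bf)\le\Big(\sum_ym(y)\Big)^{1/s}\|B(0)\|_s\,N_q(f)\lesssim N_q(f).
\]
In particular $N_p\lesssim N_q$. Lowering the exponent a little at each factor of $W$, we obtain \eqref{eword}.

We also note that, by the Cauchy--Schwarz inequality and $|z+x|+|z|\ge|x|$,
\begin{equation}\label{epair}
\Big|\sum_z\la f(z+x)g(z)\ra\Big|\le\mu^{d/2}e^{-\eps\sqrt\mu|x|/2}\,N_2(f)\,N_2(g).
\end{equation}

\smallskip\noindent
\emph{Step 3. Cutting a word.} Let $P=(\mu\sG_\mu)^d$. We apply \eqref{eheat} with $\alpha=\eps\sqrt\mu$, recalling that $C_0\eps^2\le1/2$:
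\[
0\le P(y,0)=\frac{\mu^d}{(d-1)!}\int_0^\infty t^{d-1}e^{-\mu t}p_t(y,0)\,dt
\lesssim\mu^de^{-\eps\sqrt\mu|y|}\int_0^\infty t^{d/2-1}e^{-\mu t/2}\,dt\lesssim m(y).
\]
Thus $N_{2+\eps}(P\one_0)\lesssim1$. Suppose that $W=XP^2Y$, where $X$ and $Y$ are $\mu$-words. In each term of the sum below, we translate the intermediate point $y$ to the origin and set $z=-y$:
\[
\la W(x,0)\ra=\sum_y\big\la(XP)(x,y)\,(Y^*P)(0,y)\big\ra=\sum_z\big\la(XP\one_0)(z+x)\,(Y^*P\one_0)(z)\big\ra .
\]
By \eqref{eword} and \eqref{epair},
\begin{equation}\label{ecut}
|\la W(x,0)\ra|\lesssim\mu^{d/2}e^{-\eps\sqrt\mu|x|/2}.
\end{equation}

\smallskip\noindent
\emph{Step 4. Differentiating in the mass.} The $l$th derivative of $\sG_\mu$ is $(-1)^l\,l!\,\sG_\mu^{l+1}$, and
\begin{align*}
\mu^l\,\nabla_i\sG_\mu^{l+1}\nabla_k^*&=(\sqrt\mu\,\nabla_i\sG_\mu)\,(\mu\sG_\mu)^{l-1}\,(\sqrt\mu\,\sG_\mu\nabla_k^*)&&(l\ge1),\\
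\mu^{l+1/2}\,\nabla_j\sG_\mu^{l+1}&=(\sqrt\mu\,\nabla_j\sG_\mu)\,(\mu\sG_\mu)^l&&(l\ge0).
\end{align*}
By the Leibniz rule, for each $n\ge0$, the operator $\mu^{n+1/2}\,d^nK_\mu/d\mu^n$ is a linear combination of $\mu$-words with constant coefficients.

Let $n$ be $2d+1$ times the number of Green operators in $K_\mu$. In each term of the Leibniz expansion, one of these operators is differentiated at least $2d+1$ times. Each of the $\mu$-words therefore contains a block $(\mu\sG_\mu)^{2d}=P^2$, and \eqref{ecut} yields
\[
|\kappa^{(n)}(\mu)|\lesssim\mu^{-n+(d-1)/2}\,e^{-\eps\sqrt\mu|x|/2}.
\]
At $\mu=1$ we have $N_p(\one_0)=1$. So \eqref{eword} and \eqref{epair}, the latter with $f=W\one_0$ and $g=\one_0$, give $|\kappa^{(l)}(1)|\lesssim e^{-\eps|x|/2}$ for $0\le l<n$. By Taylor's formula at $1$, for every $\nu\in(0,1]$,
\begin{align*}
|\kappa(\nu)|&\le\sum_{l<n}|\kappa^{(l)}(1)|+\int_\nu^1\mu^{n-1}|\kappa^{(n)}(\mu)|\,d\mu\\
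&\lesssim e^{-\eps|x|/2}+\int_0^\infty\mu^{(d-1)/2}e^{-\eps\sqrt\mu|x|/2}\,\frac{d\mu}{\mu}\lesssim\frac1{|x|^{d-1}}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{sproof}

Let $(\cdot,\cdot)$ be the scalar product of $\ell^2(\Z^d)$, and consider the admissible fields $M_i(y)=(b_\xi\tilde b_\xi)(y,i)$. By Proposition~\ref{pHS} and \eqref{eder},
\[
\la\phi_\xi(0)\phi_\xi(x)\ra=\sum_i\big\la\big(\nabla_iG\one_0,\ M_i\nabla_i\tilde G\one_x\big)\big\ra .
\]
Set $V_i=\sum_j\psi_{ij}\nabla_j\Gh$. Proposition~\ref{ptwo}, applied in the environments $\zeta$ and $\tilde\zeta$, gives
\[
\big(\nabla_iG\one_0,M_i\nabla_i\tilde G\one_x\big)=\big(V_i\one_0,M_i\tilde V_i\one_x\big)+\big(E_i^*M_i\nabla_i\tilde G\one_x\big)(0)+\big(\tilde E_i^*M_iV_i\one_0\big)(x).
\]
The operators $E_i^*M_i$ and $\tilde E_i^*M_i\psi_{ij}$ belong to $\mathcal A$. By Proposition~\ref{pkernel}, the last two terms have expectation $O(|x|^{1-d})$.

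For the first term, stationarity and Proposition~\ref{pHS} show that $\sum_i\la(\psi_{ij}M_i\tilde\psi_{ik})(y)\ra=\Q_{jk}$ for every $y$. Since $\nabla\Gh\in\ell^2$, Fubini's theorem gives
\[
\sum_i\big\la\big(V_i\one_0,M_i\tilde V_i\one_x\big)\big\ra=\sum_{y\in\Z^d}\nabla\Gh(y)\cdot\Q\,\nabla\Gh(y-x).
\]
By \eqref{eA2}, this is $\K(x)+O(|x|^{1-d})$, and the theorem follows.\qed

\appendix
\section{Basic estimates on the homogenized Green function}

\begin{prop}
For $x\in\Z^d\setminus\{0\}$,
\begin{gather}
|\nabla\Gh(x)|\lesssim|x|^{1-d},\label{eA1}\\
\Big|\sum_{y\in\Z^d}\nabla\Gh(y)\cdot\Q\,\nabla\Gh(y-x)-\K(x)\Big|\lesssim|x|^{1-d}.\label{eA2}
\end{gather}
\end{prop}

\begin{proof}
Both bounds follow from a standard dyadic argument. Suppose that $\rho$ is smooth on $\R^d\setminus\{0\}$ and that
\begin{equation}\label{esymb}
|\partial^\alpha\rho(\omega)|\lesssim|\omega|^{-1-|\alpha|}\qquad(|\alpha|\le d).
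\end{equation}
Split $\rho$ smoothly into pieces supported where $|\omega|\simeq2^n$, $n\in\Z$. Integrating by parts either $0$ or $d$ times, we bound the inverse Fourier transform of the $n$th piece by $C2^{n(d-1)}\min(1,(2^n|x|)^{-d})$. Summing over $n$ shows that, away from the origin, the inverse Fourier transform of $\rho$ is a continuous function bounded by $C|x|^{1-d}$.

Choose $\chi\in C_c^\infty((-2\pi,2\pi)^d)$ whose translates by $2\pi\Z^d$ sum to $1$. Then $\chi=1$ near $0$, and the integral of a periodic function over $[-\pi,\pi]^d$ equals its integral against $\chi$ over $\R^d$. Let $\theta_j=e^{i\omega_j}-1$. On $\Z^d\setminus\{0\}$, the function $\nabla_j\Gh$ and the difference in \eqref{eA2} are respectively the inverse Fourier transforms of
\[
\frac{\chi\,\theta_j}{\ah|\theta|^2}\qquad\text{and}\qquad\frac{\chi\ \theta\cdot\Q\bar\theta}{\ah^2|\theta|^4}-\frac{\omega\cdot\Q\omega}{\ah^2|\omega|^4}.
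\]
The first function satisfies \eqref{esymb}. Near the origin, the second is the quotient by $|\theta|^4|\omega|^4$ of a smooth function that vanishes to order at least $7$, since the terms of degree $6$ cancel. It is smooth away from the origin, and homogeneous of degree $-2$ outside the support of $\chi$. So it satisfies \eqref{esymb} too.
\end{proof}

\end{document}
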